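\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\uvp}{\underline{\varphi}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Selection or oscillations in phenotypically structured models:\\ the admissible time scales for the nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population structured by a trait and fed by a single nutrient is expected to select its fittest individuals. Lorz and Perthame proved convergence to an Evolutionary Stable Distribution when the reaction time $\beta$ of the nutrient is small. We determine, up to a constant factor, how large $\beta$ may be. If $\Delta$ measures the distance from the growth rate to the separable ones, then convergence holds as long as $\beta$, in natural units, is below $\frac14+\frac1{36\Delta^2}$, and it can fail below $C(1+\Delta^{-2})$. For separable rates there is thus no restriction. The convergence and the Total Variation bounds are uniform as $\beta\to0$, which justifies the quasi-static approximation on the whole time axis.

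The failure is due to stable periodic solutions. The same construction shows that competitive exclusion is false for the classical chemostat with mortality, even with two species, constant yields and increasing concave uptake rates.
\end{abstract}

\section{Introduction}
\label{sec:intro}

According to the {\em competitive exclusion principle}, among the individuals that share one substrate, only those which can live on the lowest concentration remain in the long run. The reference model is the chemostat, which for two species reads
\begin{equation}\label{chem}
\frac{dn_i}{dt}=n_i\big(f_i(S)-D_i\big),\quad i=1,2,\qquad
\frac{dS}{dt}=D(S_0-S)-f_1(S)n_1-f_2(S)n_2 .
\end{equation}
The nutrient $S$ is supplied at concentration $S_0$ with the dilution rate $D$. Species $i$ takes it up at rate $f_i(S)$, and its removal rate $D_i$ adds mortality to dilution. The principle is a theorem when $D_i=D$ \cite{AM,BW}, for Monod rates \cite{Hsu}, and under various conditions which provide a Lyapunov function \cite{WL,Li,Sari}; see also \cite{FH} for conditions which exclude periodic orbits. Oscillations are known to occur with variable yields \cite{PW}. For \eqref{chem} with general increasing $f_i$ and general $D_i$, its validity is a long-standing question \cite{DLS,Sari}, to which we know of no earlier answer.

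For a continuous trait $x$, Lorz and Perthame \cite{LP} studied the system
\begin{align}
&\partial_t n(t,x)=n\,R\big(x,S(t)\big),\qquad x\in\R^d,\ t\ge0,\label{eq:n}\\
&\beta\frac{d}{dt}S(t)=Q\big(S(t),\rho(t)\big),\qquad \rho(t):=\int n(t,x)\,dx.\label{eq:S}
\end{align}
The growth rate $R$ increases with $S$, the net supply $Q$ decreases with both arguments, and $\beta$ is the reaction time of the nutrient. In the quasi-static case $\beta=0$, a Total Variation bound gives convergence to an Evolutionary Stable Distribution (ESD), typically a Dirac mass at the fittest trait \cite{P,BP}. The main theorem of \cite{LP} extends this to $\beta$ below a threshold, which depends on the initial data through an upper bound on $\rho$. Mutations are included in \cite{LPT}. For a related model, with growth and uptake rates which are linear in $S$, the convergence of $S$ is proved in \cite{BDG}.

Two questions are left open in \cite{LP}. The first is what happens for large $\beta$, where the method stops although the simulations still converge. The second is whether the bounds can be made uniform as $\beta\to0$.

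We answer both. Let $\kappa$ be the dimensionless form of $\beta$, and let $\Delta$ measure how far $\ln R_S$ is from a sum of a function of $x$ and a function of $S$. We prove convergence to the ESD, with Total Variation bounds which are uniform down to $\beta=0$, as soon as
$$
4\kappa<1+\frac1{9\Delta^2},
$$
and we show that the right hand side is optimal up to a constant factor, for all $\Delta>0$. These are Theorems~\ref{th:main} and~\ref{th:opt} in Section~\ref{sec:gen}. The obstruction to convergence is easier to see with two species, so we first construct, in Section~\ref{sec:chem}, a stable periodic solution of \eqref{chem}.

\section{The chemostat with mortality}
\label{sec:chem}

We consider \eqref{chem} with smooth and bounded uptake rates such that
\begin{equation}\label{as:f}
f_i(0)=0,\qquad f_i'>0,\qquad f_i''<0\quad\text{on }[0,\infty).
\end{equation}
The break-even concentration of species $i$ is the root of $f_i(S)=D_i$. We say that a non-constant periodic orbit is {\em attracting} if its non-trivial Floquet multipliers have modulus less than one. We recall that such an orbit attracts a neighbourhood of itself, and that a vector field which is $C^1$-close has a nearby attracting orbit, whose basin contains a fixed neighbourhood of the original one.

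\begin{theorem}\label{th:chem}
There are constants $S_0>0$, $D_1,D_2>D>0$ and rates $f_1,f_2$ satisfying \eqref{as:f}, with distinct break-even concentrations in $(0,S_0)$, such that \eqref{chem} has an attracting periodic orbit on which $n_1>0$ and $n_2>0$.
\end{theorem}

That oscillations allow species with differently curved responses to coexist is an idea of Armstrong and McGehee \cite{AM}. Here the nutrient does not oscillate with one species alone, and the oscillations have to be sustained by the changes in the composition of the population. This is the object of the following lemma, which we use again in Section~\ref{sec:opt}. Its proof is a perturbation of a Hamiltonian system in the manner of Poincar\'e and Melnikov, see \cite[Ch.~4]{GH}.

\begin{lemma}\label{lm:cycle}
Let $p$ be a smooth function with $p'(0)>0$ and $p''(0)>0$. There are $\mu_0\in(0,\frac14]$ and $c_*>0$ with the following property. For all $\lambda,\mu\in(0,\mu_0]$, one can find $\eta\in(0,\frac14)$ and $\e\in[c_*\lambda\mu,\frac12]$ such that the system
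\begin{equation}\label{suw}
s'=1-e^u-\e s,\qquad u'=s+\lambda p(w)\psi(s),\qquad w'=\mu\psi(s),\qquad \psi(s):=\eta+s-s^2,
\end{equation}
has an attracting periodic orbit. This orbit lies in $\{|s|<\frac12,\ |u|<\frac12\}$ and contains a point where $s=w=0$.
\end{lemma}

\proof {\em 1st step. The unperturbed orbit.}
For $\lambda=\mu=\e=0$, the variable $w$ is constant and $(s,u)$ runs along the closed curves $e^u-1-u+s^2/2=E$. Let $T(E)$ be the period and $m_j(E)$ the time average of $s^j$. These are smooth functions of $E>0$. As $E\to0$, the solution divided by $\sqrt{2E}$ converges to a harmonic oscillation of amplitude one. Hence $m_2\sim E$, $m_4\sim\frac32E^2$, and
$$
B:=\tfrac32m_2^2-\tfrac56m_4\sim\tfrac14E^2 .
$$
Since $m_2>0$ and $m_2\to0$, the derivative $m_2'$ is positive at arbitrarily small values of $E$. We fix $E_0$ such that the curve lies in $\{|s|<\frac12,\ |u|<\frac12\}$ and
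$$
B(E_0)>0,\qquad m_2'(E_0)>0.
$$

\step{2nd step. A fixed point of the return map.}
We write $\e=\lambda\mu\nu$ and set
$$
\Psi(s)=\eta s+\frac{s^2}2-\frac{s^3}3,\qquad E=e^u-1-u+\frac{s^2}2+\lambda p(w)\Psi(s).
$$
Along the solutions of \eqref{suw} we have
\begin{equation}\label{Eprime}
E'=\lambda\mu\Big[p'(w)\psi(s)\Psi(s)-\nu s\big(s+\lambda p(w)\psi(s)\big)\Big].
\end{equation}
The section $\{s=0,\ u<0\}$ is transverse to the flow and $(w,E)$ are coordinates on it. For $(w,E)$ near $(0,E_0)$ and $(\lambda,\mu)$ near $(0,0)$, the return map is
\begin{equation}\label{return}
(w,E)\longmapsto(w+\mu I_1,\ E+\lambda\mu I_2),
\end{equation}
where $I_1$ and $I_2$ are the integrals, up to the return time, of $\psi(s)$ and of the bracket in \eqref{Eprime}. They are smooth functions of $(w,E,\eta,\nu,\lambda,\mu)$, also where $\lambda$ or $\mu$ vanishes.

The unperturbed system is invariant under $(t,s)\mapsto(-t,-s)$, so the odd moments of $s$ vanish. The even part of $\psi\Psi$ is $\frac32\eta s^2-\frac56s^4$. Therefore, at $\lambda=\mu=0$,
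\begin{equation}\label{I12}
I_1=T(\eta-m_2),\qquad I_2=T\Big[p'(w)\big(\tfrac32\eta m_2-\tfrac56m_4\big)-\nu m_2\Big].
\end{equation}
At $(w,E)=(0,E_0)$, both vanish for $\eta_0=m_2(E_0)\in(0,\frac14)$ and $\nu_0=p'(0)B(E_0)/m_2(E_0)>0$. The Jacobian determinant with respect to $(\eta,\nu)$ is $-T^2m_2\neq0$. The implicit function theorem gives smooth functions $\eta(\lambda,\mu)$, $\nu(\lambda,\mu)$ for which $(0,E_0)$ is a fixed point of \eqref{return}. For $\mu_0$ small, this yields a periodic orbit with the stated bounds and $c_*=\nu_0/2$.

\step{3rd step. Stability.}
At the fixed point, the Jacobian matrix of \eqref{return} is
$$
{\rm Id}+\mu\begin{pmatrix}\partial_wI_1&\partial_EI_1\\ \lambda\,\partial_wI_2&\lambda\,\partial_EI_2\end{pmatrix}.
$$
For $\lambda=0$ and any $\mu$, the equations on $(s,u)$ do not contain $w$, and thus $\partial_wI_1=O(\lambda)$. By \eqref{I12}, the discriminant of the characteristic polynomial is
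$$
\mu^2\Big[(\partial_wI_1-\lambda\partial_EI_2)^2+4\lambda\,\partial_EI_1\,\partial_wI_2\Big]
=\mu^2\lambda\Big[-4p''(0)\,(T^2m_2'B)(E_0)+O(\lambda+\mu)\Big].
$$
It is negative for $\mu_0$ small, so the two multipliers are complex conjugate. The vector field \eqref{suw} has divergence $-\e<0$. By Liouville's formula the product of the multipliers is less than one, and so is their common modulus. \qed

\noindent{\bf Proof of Theorem~\ref{th:chem}.}
We apply the lemma with $p(w)=e^w/(3+e^w)$, for which $p'(0)=\frac3{16}$ and $p''(0)=\frac3{32}$, and with $\lambda=\mu=\mu_0$. This fixes $\eta$ and $\e$. Set $R_1(s)=s$ and $R_2(s)=s+\lambda\psi(s)$. In the variables $u=\ln(N_1+N_2)$, $w=\ln(3N_2/N_1)$, the system
\begin{equation}\label{limitchem}
N_i'=N_iR_i(s),\qquad s'=1-\e s-N_1-N_2
\end{equation}
is \eqref{suw}. It thus has an attracting orbit with $N_i>0$ and $|s|<\frac12$. On $[-\frac12,\frac12]$ we have $R_i'\ge1$ and $R_i''\le0$. Moreover $R_1$ vanishes at $0$, while $R_2$ vanishes in $(-\frac12,0)$.

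For a small $\zeta>0$, we choose
$$
S_0=2,\quad D=\zeta\e,\quad D_1=D_2=1,\qquad f_i(1+\e s)=1+\zeta\big(R_i(s)-\zeta s^2\big)\quad\text{for }|s|\le\tfrac12 .
$$
On this interval $f_i'>0>f_i''$, and the break-even concentrations are distinct. At the left end $S_l=1-\e/2$ we have $f_i(S_l)-S_lf_i'(S_l)=1+O(\zeta)>0$. We extend $f_i''$ to $[0,S_l]$ as a smooth negative function such that $\int_0^{S_l}S|f_i''|\,dS$ equals this number, which gives $f_i(0)=0$. On the right, we extend $f_i'$ as a positive integrable function with negative derivative. Then $f_i$ is bounded and \eqref{as:f} holds.

With $S=1+\e s$, $n_i=DN_i$ and the time $\zeta t$, the system \eqref{chem} becomes, for $|s|\le\frac12$,
$$
N_i'=N_i\big(R_i(s)-\zeta s^2\big),\qquad s'=1-\e s-\sum_i\Big(1+\zeta\big(R_i(s)-\zeta s^2\big)\Big)N_i .
$$
As $\zeta\to0$ this converges to \eqref{limitchem} in $C^1$ on compact sets, and the attracting orbit persists. It also persists under small changes of $D_1$ and $D_2$, so their equality plays no role. \qed

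\section{The general setting}
\label{sec:gen}

We turn to \eqref{eq:n}--\eqref{eq:S}. The method of \cite{LP} shows that $\rho$ is non-decreasing up to an integrable error, which confines it to the non-oscillatory regime. We allow $S$ to oscillate around its equilibrium value, and we compare each period of shortage with the period of abundance which precedes it. If the damping is strong enough, the fittest traits gain more during the abundance than they lose during the shortage. Since the population is bounded, the oscillations must die out.

\subsection{Assumptions and main results}

The initial data are independent of $\beta$ and satisfy
\begin{equation}\label{as:id}
0<S^0\le S_0,\qquad n^0>0,\qquad n^0\in L^1(\R^d).
\end{equation}
We take $Q$ of class $C^1$ on $[0,S_0]\times[0,\infty)$. We take $R$ and $R_S$ bounded and continuous on $\R^d\times[0,S_0]$, with $R_S$ continuous in $S$ uniformly in $x$. We assume
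\begin{align}
&Q(0,\rho)>0\ge Q(S_0,\rho),\qquad Q_S\le-K_Q<0,\qquad Q_\rho<0\ \text{ for }S>0,\label{as:Q}\\
&0<k\le R_S(x,S)\le K.\label{as:R}
\end{align}
The equation $Q(q(\rho),\rho)=0$ defines a strictly decreasing $C^1$ function $q$ with values in $(0,S_0]$. We also assume that
\begin{equation}\label{as:esd}
\sup_xR\big(x,q(\rho)\big)\le0\quad\text{for some }\rho\ge0 .
\end{equation}
This is necessary for a solution to be bounded. Indeed, if $\rho(t)\le\rho_M$, then $\liminf S(t)\ge q(\rho_M)$, and the inequality in \eqref{as:esd} must hold at $\rho_M$, since otherwise $n$ grows exponentially on an open set. We call $\bar\rho$ the smallest $\rho$ as in \eqref{as:esd}, and we set $\bar S=q(\bar\rho)$. Then
$$
Q(\bar S,\bar\rho)=0,\qquad R(x,\bar S)\le0,\qquad\text{and}\qquad \sup_xR(x,\bar S)=0\ \text{ if }\bar\rho>0 .
$$

Next, let $\Delta\ge0$ be such that, for some continuous functions $0<a(x)\le1$ and $0<A(S)\le K$,
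\begin{equation}\label{as:Delta}
e^{-\Delta}a(x)A(S)\le R_S(x,S)\le a(x)A(S).
\end{equation}
This is not a restriction, because one can always take $a=1$, $A=K$ and $\Delta=\ln(K/k)$. One can take $\Delta=0$ for the {\em separable} rates $R=a(x)f(S)-b(x)$, and in particular when $R$ is affine in $S$.

The dimensionless reaction time is
$$
\kappa(\beta)=\frac{\beta KL}{K_Q^2},\qquad L=\max_{0\le\rho\le\bar\rho}\rho\,|Q_\rho(\bar S,\rho)| .
$$
We consider $0<\beta\le\beta_1$, and our main condition is
\begin{equation}\label{C1}
4\kappa(\beta_1)<1+\frac1{9\Delta^2}.
\end{equation}
It holds for every $\beta_1$ when $\Delta=0$ or $\bar\rho=0$. We also allow for the alternative condition
\begin{equation}\label{C2}
4\beta_1K\max_\Omega\frac{\rho|Q_\rho|}{|Q_S|}\le\min_\Omega|Q_S|,\qquad\Omega=[\bar S,S_0]\times[0,\bar\rho],
\end{equation}
which is a variant of $4\kappa\le1$ where $Q_\rho$ and $Q_S$ are compared pointwise. Neither condition involves the initial data.

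\begin{theorem}\label{th:main}
Assume \eqref{as:id}--\eqref{as:Delta}, and either \eqref{C1} or \eqref{C2}. Then the solutions of \eqref{eq:n}--\eqref{eq:S} have the following properties.

\noindent{\rm(i)} As $t\to\infty$, uniformly in $\beta\in(0,\beta_1]$,
$$
S(t)\to\bar S,\qquad\rho(t)\to\bar\rho,\qquad\int n(t,x)\,|R(x,\bar S)|\,dx\to0 .
$$
{\rm(ii)} The Total Variations are uniformly bounded,
$$
\sup_{0<\beta\le\beta_1}\int_0^\infty\big(|\dot\rho|+|\dot S|\big)\,dt<\infty .
$$
{\rm(iii)} Let $n_*$, with mass $\rho_*$, solve $\partial_tn_*=n_*R(x,q(\rho_*))$, $n_*(0)=n^0$. As $\beta\to0$, we have $\rho\to\rho_*$ uniformly on $[0,\infty)$, and $S\to q(\rho_*)$ uniformly on $[t_0,\infty)$ for all $t_0>0$. One can take $t_0=0$ if $S^0=q(\rho(0))$.
\end{theorem}

We say that the ESD is monomorphic if $\bar\rho>0$ and there is a trait $\bar x$ such that $R(\cdot,\bar S)$ stays away from zero outside each neighbourhood of $\bar x$. In this case (i) gives $n(t,x)\rightharpoonup\bar\rho\,\delta(x-\bar x)$.

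\begin{theorem}\label{th:opt}
There is a constant $C_*$ such that, for every $\Delta>0$, one can find $R$, $Q$ satisfying \eqref{as:Q}--\eqref{as:Delta}, with a monomorphic ESD, and $\beta>0$ with
$$
\kappa(\beta)\le C_*\Big(1+\frac1{\Delta^2}\Big),
$$
for which the following holds. For a non-empty set of initial data, open in $L^1\times\R$ among those satisfying \eqref{as:id}, the pair $(S,\rho)$ approaches a periodic motion, and neither $S$ nor $\rho$ has a limit.
\end{theorem}

\begin{remark}\rm
Theorem~3.1 in \cite{LP} states that $\rho^2$ has bounded variation and that $(S,\rho)$ converges, for each $\beta$ such that
$$
4\beta K\rho_M\max\frac{|Q_\rho|}{|Q_S|}\le\min|Q_S| .
$$
There $\rho_M$ is an upper bound for $\rho(t)$, and the extrema are taken on $[q(\rho_M),S_0]\times[0,\rho_M]$. We saw that $\bar\rho\le\rho_M$, so this rectangle contains $\Omega$ and the condition implies \eqref{C2}.

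The standing assumptions differ slightly. We ask for continuous derivatives where \cite{LP} has Lipschitz functions, and we need no derivative in $x$. We also do not impose $Q_\rho\le-K_Q$, which at $S=0$ is incompatible with $Q(0,\rho)>0$ for all $\rho$; its role in bounding $\rho$ is played by \eqref{as:esd}.
\end{remark}

\begin{remark}\rm
The proof of Theorem~\ref{th:main} is unchanged if the traits range over a bounded domain or a finite set. The simulations in \cite{LP} use $R=20(-0.6+0.2S-(x-0.5)^2)$ on a bounded interval and $Q=8.5-(0.5+\rho)S$, and they suggest that $\dot\rho$ is integrable. For these coefficients, the condition of \cite{LP} requires $\beta<4\cdot10^{-4}$. Since $\Delta=0$, Theorem~\ref{th:main} applies for all $\beta>0$.
\end{remark}

Sections~\ref{sec:bounds}--\ref{sec:bv} contain the proof of Theorem~\ref{th:main}. There, $c$ and $C$ denote positive constants which do not depend on $\beta\in(0,\beta_1]$. We write $y_\pm=\max(0,\pm y)$ and
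$$
s=S-\bar S,\qquad J=\dot S,\qquad h(\rho)=-Q(\bar S,\rho),\qquad\langle F\rangle=\frac1\rho\int Fn\,dx .
$$
The function $h$ is strictly increasing and vanishes at $\bar\rho$. By \eqref{as:Q},
\begin{equation}\label{Qh}
-Q(S,\rho)\ge h(\rho)+K_Qs\quad\text{if }s\ge0,\qquad -Q(S,\rho)\le h(\rho)\quad\text{if }s\le0 .
\end{equation}

\subsection{A priori bounds}
\label{sec:bounds}

By \eqref{as:Q} we have $0<S\le S_0$, and solutions are global because $R$ is bounded. Since $R(x,\bar S)\le0$, we have $\dot\rho\le Ks_+\rho$. Set
$$
V=\frac{\beta K}2s_+^2+H(\rho),\qquad H(\rho)=\int_0^\rho h_+(y)\frac{dy}y .
$$
From \eqref{Qh} we get $\dot V\le Ks_+h_-(\rho)$, so $V$ does not increase while $\rho\ge\bar\rho$. When $\rho\le\bar\rho$, we have $V\le\beta_1KS_0^2/2$. Hence $H(\rho(t))\le\beta_1KS_0^2/2+H(\rho(0))$. As $H$ tends to infinity, there is $\rho_M$, independent of $\beta\le\beta_1$, such that
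$$
\rho(t)\le\rho_M .
$$
Next, $\beta\dot J=Q_SJ+Q_\rho\dot\rho$, where $\dot\rho$ and $\beta J=Q$ are bounded. This gives, for $0\le T\le t$,
\begin{equation}\label{Jbound}
|J(t)|\le C+\frac{|Q(S^0,\rho(0))|}\beta e^{-K_Qt/\beta},\qquad\int_T^t|J|\le C+C\int_T^t|\dot\rho| .
\end{equation}
In particular $|J(t)|\le C$ for $t\ge1$.

These bounds are enough to prove (i) and (ii) when $\bar\rho=0$. For $\eta\ge0$, as long as $\rho$ has remained above $\eta$, comparison in \eqref{eq:S} gives
\begin{equation}\label{ext}
S(t)\le q(\eta)+S_0e^{-K_Qt/\beta_1}.
\end{equation}
With $\eta=0$ we obtain $\int_0^\infty s_+\le C$. Thus $\int_0^\infty(\dot\rho)_+\le C$, and (ii) follows from \eqref{Jbound}. We also obtain $\rho(t')\le C\rho(t)$ for $t'\ge t$. With $\eta>0$, we have $R(x,q(\eta))\le-k(\bar S-q(\eta))<0$, so \eqref{ext} forces $\rho$ below $\eta$ before a time $T_\eta$ independent of $\beta$. For $t\ge T_\eta$ we then have $\rho\le C\eta$ and, by comparison again, $S\ge q(C\eta)-S_0e^{-K_Q(t-T_\eta)/\beta_1}$. This proves (i).

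For the rest of the proof of (i) and (ii), we assume $\bar\rho>0$.

\subsection{Comparison of successive excursions}
\label{sec:exc}

We will need the estimates of this section for limits of solutions too, so we first enlarge the set of traits. The trait enters only through the pair $(a(x),R(x,\cdot))$. By the Arzel\`a--Ascoli theorem, these pairs have a compact closure $\mathcal X$ in $\R\times C^1([0,S_0])$. The functions $a$ and $R$ extend continuously to $\mathcal X$, where \eqref{as:R}, \eqref{as:Delta} and $R(\cdot,\bar S)\le0$ still hold. In this section, $(n,S)$ is any solution of \eqref{eq:n}--\eqref{eq:S} on a time interval, with $0<\beta\le\beta_1$, where $n(t)$ is a non-negative measure on $\mathcal X$ of mass $0<\rho\le\rho_M$.

We define
$$
\vp(S)=\int_{\bar S}^SA(y)\,dy,\qquad\uvp=e^{-\Delta}\vp_+-\vp_- .
$$
From \eqref{as:R} and \eqref{as:Delta} we have $a\ge k/K$, $k|s|\le|\vp(S)|\le K|s|$, and
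\begin{equation}\label{Rphi}
R(x,\bar S)+a(x)\uvp(S)\le R(x,S)\le a(x)\big(\vp_+(S)-e^{-\Delta}\vp_-(S)\big).
\end{equation}
Our goal is a lower bound on the time integral of $\uvp(S)$. It rests on an elementary inequality.

\begin{lemma}\label{lm:ode}
Let $\sigma,L>0$ and $\kappa=L/\sigma^2$. Let $g\in C^1([0,\infty))$ be strictly decreasing, with $g'\ge-L$ wherever $g\le0$. Let $z\in C([0,X])\cap C^1((0,X))$, with $X>0$, satisfy
$$
z(0)=z(X)=0,\qquad z>0\quad\text{and}\quad zz'\ge g+\sigma z\quad\text{on }(0,X).
$$
If $Y>0$ and $\int_0^Yg\ge0$, then
$$
4\kappa>1\qquad\text{and}\qquad\ln\frac XY\ge\frac2{3\sqrt{4\kappa-1}} .
$$
\end{lemma}

\proof Set $G(v)=\int_0^vg$ and $W(v)=2\sigma\int_0^vz$. Then $z^2\ge2G+W$, and so $G(X)<0$. The strictly concave function $G$ has a unique zero in $[Y,X)$, and we may replace $Y$ by this zero. On $(0,Y]$ we have $G\ge0$, hence $W'\ge2\sigma\sqrt W>0$. Therefore
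\begin{equation}\label{zY}
z(Y)^2\ge W(Y)\ge\sigma^2Y^2 .
\end{equation}

\step{1st step. A bound for moderate $\kappa$.}
The function $g$ vanishes at some $v_0\in(0,Y)$, and thus $g(v)\ge-Lv$. The ratio $\omega=z/(\sigma v)$ satisfies
$$
v\,\omega\,\omega'\ge-(\omega^2-\omega+\kappa),\qquad\omega(Y)\ge1,\qquad\omega(X)=0 .
$$
If $4\kappa\le1$, the right hand side is at least $-(\omega-\frac12)^2$. Then $\omega$ stays above the constant solution $\frac12$, which is absurd. Hence $4\kappa>1$ and, with $\chi=(4\kappa-1)^{-1/2}$, separation of variables gives
\begin{equation}\label{b1}
\ln\frac XY\ge\int_0^1\frac{\omega\,d\omega}{\omega^2-\omega+\kappa}=2\chi\arctan\chi .
\end{equation}

\step{2nd step. A bound for large $\kappa$.}
Let $y=|g(Y)|$. We have $G(v_0)=\int_{v_0}^Y|g|\ge\frac1L\int_{v_0}^Ygg'=\frac{y^2}{2L}$. By concavity, $G$ lies above its piecewise linear interpolation at $0$, $v_0$, $Y$. Consequently
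$$
z(Y)^2\ge2\sigma\int_0^Y\sqrt{2G}\ge\frac43\sigma Y\sqrt{2G(v_0)}\ge\frac{4Yy}{3\sqrt\kappa} .
$$
On $(Y,X)$ we have $zz'\ge-y-L(v-Y)$, hence $z(Y)^2\le2y(X-Y)+L(X-Y)^2$. We divide by $z(Y)^2$ and use the last bound and \eqref{zY}. For $\xi=\sqrt\kappa\,(X-Y)/Y$ we find $1\le\frac32\xi+\xi^2$, that is $\xi\ge\frac12$. Therefore
\begin{equation}\label{b2}
\ln\frac XY\ge\ln\Big(1+\frac1{2\sqrt\kappa}\Big)\ge\frac1{1+2\sqrt\kappa}=\frac\chi{\chi+\sqrt{1+\chi^2}} .
\end{equation}
If $\chi\le\frac5{12}$, the last denominator is at most $\frac32$ and we conclude with \eqref{b2}. If $\chi\ge\frac5{12}$, then $\arctan\chi>\frac13$ and we conclude with \eqref{b1}. \qed

\begin{lemma}\label{lm:pair}
There is $\vartheta\in[0,1)$, independent of $\beta$ and of the solution, with the following property. If $t_0<t_1<t_2$, $s(t_0)=s(t_1)=0$, $s>0$ on $(t_0,t_1)$ and $s<0$ on $(t_1,t_2)$, then
$$
\int_{t_1}^{t_2}\vp_-(S)\,dt\le\vartheta\,e^{-\Delta}\int_{t_0}^{t_1}\vp_+(S)\,dt .
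$$
\end{lemma}

\proof {\em 1st case. Condition \eqref{C1}.}
We compare the population during both excursions with its state at time $t_1$. Set
$$
N(v)=\int e^{-a(x)v}\,n(t_1,dx),\qquad g(v)=h\big(N(v)\big),\qquad\Phi(S)=\int_{\bar S}^S\vp(y)\,dy .
$$
The function $\Phi$ is the analogue of the nutrient part in the Lyapunov functions of \cite{Hsu,WL}. We have $-N\le N'<0$, and $g\le0$ means $N\le\bar\rho$. So $g$ satisfies the assumptions of Lemma~\ref{lm:ode}.

On $[t_0,t_1]$ we use the variable $v=\int_t^{t_1}\vp(S)$, which ranges over $[0,X]$ with $X=\int_{t_0}^{t_1}\vp_+(S)$. The upper bound in \eqref{Rphi} gives $\rho(t)\ge N(v)$. The function $z=\sqrt{2\beta\Phi(S)}$ satisfies $z\le\sqrt{\beta_1K}\,s$. By \eqref{Qh},
$$
z\frac{dz}{dv}=-Q(S,\rho)\ge g(v)+\sigma z,\qquad\sigma:=\frac{K_Q}{\sqrt{\beta_1K}},\qquad\frac L{\sigma^2}=\kappa(\beta_1).
$$

On $[t_1,t_2]$ we use instead $v=e^{-\Delta}\int_{t_1}^t\vp_-(S)$, and we call $Y$ its final value. The same upper bound now gives $\rho(t)\le N(v)$. By \eqref{Qh},
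$$
\beta\frac d{dt}\Phi(S)=-\vp_-(S)\,Q(S,\rho)\le e^\Delta g(v)\,\dot v .
$$
Since $\Phi\ge0=\Phi(S(t_1))$, we find $\int_0^Yg\ge0$.

We apply Lemma~\ref{lm:ode}. If $4\kappa(\beta_1)\le1$, the situation cannot occur. Otherwise the claim holds with
$$
\vartheta=\exp\Big(2\Delta-\frac2{3\sqrt{4\kappa(\beta_1)-1}}\Big),
$$
and $\vartheta<1$ is exactly \eqref{C1}.

\step{2nd case. Condition \eqref{C2}.}
We show that the situation cannot occur. Let $\ell$ and $b$ be the maximum and the minimum in \eqref{C2}. On $[t_0,t_1]$, set $v=K\int_t^{t_1}s$. Since $J(t_1)\le0$, we have $\rho(t_1)\ge\bar\rho$, and thus $\rho(t)\ge\bar\rho e^{-v}$. When $s\ge\ell v$, the path $y\mapsto(\bar S+\ell y,\bar\rho e^{-y})$, $0\le y\le v$, lies in $\Omega$ and $Q$ does not increase along it. It follows that
$$
Q(S,\rho)\le Q(S,\bar\rho e^{-v})\le-b(s-\ell v).
$$
Hence, wherever $s\ge2\ell v$,
$$
-\frac d{dt}(s-2\ell v)\ge\frac b\beta(s-\ell v)-2\ell Ks\ge\frac b{2\beta}(s-2\ell v).
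$$
If $s-2\ell v$ were positive at some time, it would remain so back to $t_0$, where $s=0$. Therefore $s\le2\ell v$, which reads $-\dot v\le2\ell Kv$. As $v(t_1)=0$, Gronwall's lemma gives $v\equiv0$, a contradiction. \qed

We now sum over the excursions contained in an interval $(t,t')$. Let $(t_1,t_2)$ be a connected component of $\{s<0\}\cap(t,t')$.

If $t_1>t$, then $J(t_1)<0$. Indeed, $J(t_1)=0$ would imply $\rho(t_1)=\bar\rho$ and $\beta\dot J(t_1)=Q_\rho\int R(x,\bar S)\,n(t_1,dx)\ge0$. A strict inequality gives $s>0$ just after $t_1$, and equality means that the solution is at a steady state. Both are impossible.

Consequently, a component which has another one on its left is immediately preceded by a positive excursion as in Lemma~\ref{lm:pair}, contained in $(t,t')$. Distinct components give disjoint excursions.

At most one component has no other one on its left. On it, with $U=\int_{t_1}^\cdot|s|$, we have $\rho\le\rho_Me^{-kU}$ and $\frac\beta2\frac d{dt}s^2\le|s|h(\rho)$. Thus
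$$
0\le\frac{\beta_1S_0^2}2+\int_0^{U}h(\rho_Me^{-kv})\,dv ,
$$
and $U\le C$ because $h(0)<0$.

Altogether, $\int_t^{t'}\vp_-(S)\le\vartheta e^{-\Delta}\int_t^{t'}\vp_+(S)+C$. With $c_0=ke^{-\Delta}\frac{1-\vartheta}{1+\vartheta}$, this implies
\begin{equation}\label{key}
\int_t^{t'}\uvp(S)\ge c_0\int_t^{t'}|s|-C,\qquad\forall\,t<t'.
\end{equation}
The constant $C$ comes only from the component which is not paired with a positive excursion.

\subsection{Convergence to the ESD}
\label{sec:conv}

We prove (i). For $\eta\ge0$, let $\mathcal A_\eta=\{x:\ R(x,\bar S)\ge-\eta\}$. The lower bound in \eqref{Rphi} shows that, whenever $\int_t^{t'}\uvp(S)\ge0$,
\begin{equation}\label{growth}
\rho(t')\ge\exp\Big(-\eta(t'-t)+\frac kK\int_t^{t'}\uvp(S)\Big)\int_{\mathcal A_\eta}n(t,dx).
\end{equation}

\step{1st step. Concentration.}
For $\eta>0$, the set $\mathcal A_\eta$ has a positive initial mass $M_\eta$. From \eqref{key}, \eqref{growth} and $\rho\le\rho_M$, we obtain $\int_0^t|s|\le C\eta t+C_\eta$. Hence $\frac1t\int_0^t|s|\to0$ uniformly in $\beta$. Comparing the mass outside $\mathcal A_{2\eta}$ with the mass in $\mathcal A_\eta$, we find
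$$
\langle|R(\cdot,\bar S)|\rangle\le2\eta+\|R\|_\infty\frac{\rho(0)}{M_\eta}\exp\Big(-\eta t+2K\int_0^t|s|\Big).
$$
Therefore
\begin{equation}\label{conc}
\langle|R(\cdot,\bar S)|\rangle\to0\quad\text{as }t\to\infty,\quad\text{uniformly in }\beta .
\end{equation}

\step{2nd step. A lower bound for $\rho$.}
Fix $S_1\in(\bar S,q(\bar\rho/2))$ and set $t_*=\beta_1S_0/Q(S_1,\bar\rho/2)$. On a time interval where $\rho\le\bar\rho/2$, we have $\beta\dot S\ge Q(S_1,\bar\rho/2)>0$ whenever $S\le S_1$. So, after a delay at most $t_*$, we have $S\ge S_1$ on the rest of the interval, and then
$$
\dot\rho/\rho\ge k(S_1-\bar S)-\langle|R(\cdot,\bar S)|\rangle .
$$
By \eqref{conc}, this is positive after a time $T$ independent of $\beta$. Thus, for all $t\ge0$,
$$
\rho(t)\ge\rho_m:=\min\big(\rho(0),\bar\rho/2\big)\,e^{-\|R\|_\infty(T+t_*)} .
$$

\step{3rd step. Limits of time translates.}
Take any sequences $\beta^j\in(0,\beta_1]$ and $t_j\to\infty$, and view the corresponding solutions $(n_j,S_j)$ as measures on $\mathcal X$. By \eqref{Jbound}, after extraction, $\beta^j\to\beta\in[0,\beta_1]$, the functions $S_j(t_j+\cdot)$ converge locally uniformly on $\R$, and the measures $n_j(t_j)$ converge weakly. We pass to the limit in the formula
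$$
n_j(t_j+t)=n_j(t_j)\exp\int_0^tR\big(\cdot,S_j(t_j+t')\big)dt'
$$
and in the integrated form of \eqref{eq:S}. We obtain a solution $(n,S)$ defined for all $t\in\R$, with $\rho_m\le\rho\le\rho_M$. By \eqref{conc}, $n(t)$ is carried by $\mathcal A_0$, and so $\dot\rho$ has the sign of $s$, with $|\dot\rho|\ge k\rho|s|$. To prove (i), it is enough to show that such a solution satisfies $S\equiv\bar S$ and $\rho\equiv\bar\rho$.

\step{4th step. The limits are steady.}
If $\beta=0$, then $S=q(\rho)$ and $\dot\rho$ has the sign of $\bar\rho-\rho$. If $\rho\neq\bar\rho$ at some time, then $|\rho-\bar\rho|$ grows at least linearly backward in time, which is impossible.

Let $\beta>0$. From \eqref{growth} with $\eta=0$, the integrals $\int_t^{t'}\uvp(S)$ are bounded from above. By \eqref{key}, $s\in L^1(\R)$. As $\dot S$ and $\ddot S$ are bounded, $s$ and $\dot S$ tend to zero at $\pm\infty$. Then \eqref{eq:S} gives
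$$
\rho(t)\to\bar\rho\quad\text{as }t\to\pm\infty .
$$

The function $s$ cannot be positive on a half-line $(-\infty,t_1)$. Otherwise $\rho$ would increase there from the value $\bar\rho$, so that $Q<0$, and $s$ would decrease from the value $0$. In the same way, $s$ cannot be negative on such a half-line. Hence every component of $\{s<0\}$ is preceded by a bounded positive excursion, and the summation which led to \eqref{key} gives
$$
\int_\R\uvp(S)\ge c_0\int_\R|s| .
$$
We use \eqref{growth} with $\eta=0$, $t\to-\infty$ and $t'\to\infty$, and we get $\bar\rho\ge\bar\rho\exp\big(\frac{kc_0}K\int_\R|s|\big)$. Thus $s\equiv0$, and then $\rho\equiv\bar\rho$. This proves (i).

\subsection{BV estimates}
\label{sec:bv}

As in \cite{P,BP,LP}, we differentiate the equations and use the sign of a quadratic term. The order of the argument is reversed, however, since we deduce the BV bound from the convergence. Below, $o(1)$ denotes quantities which vanish as $t\to\infty$, uniformly in $\beta$.

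\step{1st step. Equations on $r:=\dot\rho/\rho$ and $J$.}
We have $r=\langle R\rangle$ and
\begin{equation}\label{rJ}
\dot r=\alpha J+\gamma,\qquad\beta\dot J=-bJ-mr,
\end{equation}
where
$$
\alpha=\langle R_S\rangle,\qquad\gamma=\langle R^2\rangle-\langle R\rangle^2\ge0,\qquad b=|Q_S|\in[K_Q,C],\qquad m=\rho|Q_\rho| .
$$
Set $\bar\alpha(t)=\langle R_S(\cdot,\bar S)\rangle\in[k,K]$ and $\bar m=\bar\rho\,|Q_\rho(\bar S,\bar\rho)|>0$. By (i), we have $\langle|R|\rangle=o(1)$ and
\begin{equation}\label{slow}
m=\bar m+o(1),\qquad\alpha=\bar\alpha+o(1),\qquad\dot{\bar\alpha}=\big\langle R_S(\cdot,\bar S)(R-r)\big\rangle=o(1).
\end{equation}
We do not need $\bar\alpha$ to have a limit.

\step{2nd step. Control of $r$ and $J$ by $\gamma$.}
For a small $\eta>0$, let
$$
\mathcal E=\frac{\bar m}{\bar\alpha}r^2+\beta J^2+2\eta\beta rJ .
$$
From \eqref{rJ} and \eqref{slow},
$$
\frac12\dot{\mathcal E}=-(b-\eta\beta\alpha)J^2-\eta mr^2-\eta b\,rJ+o(1)(r^2+J^2)+\gamma\Big(\frac{\bar m}{\bar\alpha}r+\eta\beta J\Big).
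$$
We fix $\eta$ small and then $T_0\ge1$ large, both independent of $\beta$. Then $\mathcal E$ is comparable to $r^2+\beta J^2$, and for $t\ge T_0$,
$$
\dot{\mathcal E}\le-c\,\mathcal E+C\gamma\sqrt{\mathcal E}.
$$
Moreover $\mathcal E\le C$ for $t\ge1$, by \eqref{Jbound}. We integrate the resulting linear inequality on $\sqrt{\mathcal E}$ and find $\int_T^t|r|\le C+C\int_T^t\gamma$. With \eqref{Jbound}, this yields
\begin{equation}\label{bv1}
\int_T^t\big(|r|+|J|\big)\le C_1+C_1\int_T^t\gamma,\qquad T_0\le T\le t,
\end{equation}
where $C_1$ does not depend on $T$, $t$ or $\beta$.

\step{3rd step. Control of $\gamma$.}
The first equation in \eqref{rJ} can be written as
$$
\frac\gamma{\bar\alpha}=\frac d{dt}\Big(\frac r{\bar\alpha}-S\Big)+\frac{\dot{\bar\alpha}}{\bar\alpha^2}\,r+\Big(1-\frac\alpha{\bar\alpha}\Big)J .
$$
The quantity under the derivative is bounded, the last two coefficients are $o(1)$, and $\gamma\ge0$. So, for some $T\ge T_0$ independent of $\beta$,
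$$
\int_T^t\gamma\le C+\frac1{2C_1}\int_T^t\big(|r|+|J|\big).
$$
Inserting this in \eqref{bv1}, we obtain $\int_T^\infty(|r|+|J|)\le C$. On $[0,T]$ we use $|\dot\rho|\le C$ and \eqref{Jbound}. This proves (ii).

\step{4th step. The quasi-static limit.}
Here $\bar\rho\ge0$ is arbitrary. By \eqref{as:Q}, we have $|S-q(\rho)|\le\beta|J|/K_Q$. Since $q$ is locally Lipschitz, on a bounded interval $[0,T]$,
$$
\frac d{dt}\|n-n_*\|_{L^1}\le C_T\|n-n_*\|_{L^1}+C\beta|J| .
$$
By (ii) and Gronwall's lemma, $\|n-n_*\|_{L^1}=O(\beta)$ on $[0,T]$. The convergence in (i) is uniform in $\beta$, so it passes to $\rho_*$, and $\sup_{t\ge T}|\rho-\rho_*|$ is small for $T$ large, uniformly in $\beta$. Hence $\rho\to\rho_*$ uniformly on $[0,\infty)$. The statement on $S$ follows from the pointwise bound in \eqref{Jbound}. This gives (iii) and completes the proof of Theorem~\ref{th:main}. \qed

\subsection{Optimality of the condition on $\beta$}
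\label{sec:opt}

We prove Theorem~\ref{th:opt}. We come back to the notation of Lemma~\ref{lm:cycle}, with $S_0=2$ and $s=S-1$.

\step{1st step. The parameters.}
Let $\theta(x)=e^{-|x|^2}$. For a positive probability density $\pi$ on $\R^d$, set
\begin{equation}\label{pw}
p(w)=\frac{\int\theta e^{\theta w}\pi\,dx}{\int e^{\theta w}\pi\,dx} .
\end{equation}
Then $p'(0)>0$ is the variance of $\theta$ under $\pi$, and $p''(0)$ is its third central moment. We fix $\pi$ such that $p''(0)>0$. It is enough to put about one quarter of the mass close to the origin and the rest far away. Lemma~\ref{lm:cycle} provides $\mu_0$ and $c_*$, which do not depend on $\Delta$. We choose
$$
\mu=\mu_0,\qquad\lambda=\min(\mu_0,\Delta/5),\qquad\beta=\mu/\lambda\ge1,
$$
and we take the corresponding $\eta$, $\e$ and $\psi$.

\step{2nd step. The coefficients.}
We define
$$
R(x,S)=s+\lambda\theta(x)\psi(s),\qquad Q(S,\rho)=Q_1(S)-Q_2(S)\Gamma(\rho),
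$$
with $C^1$ functions chosen as follows.
\begin{itemize}
\item $Q_1=1-\e s$ on $[0,\frac32]$, $Q_1'\le-\e$ on $[0,2]$, and $Q_1(2)=0$.
\item $Q_2$ is non-decreasing, vanishes only at $0$, and equals $1$ on $[\frac12,2]$.
\item $\Gamma(\rho)=\rho^{1/\beta}$ for $\rho\ge2^{-\beta}$, and $\Gamma$ is continued by its tangent line on $[0,2^{-\beta}]$. Thus $\Gamma\ge0$ and $\Gamma'>0$.
\end{itemize}
Then \eqref{as:Q} holds with $K_Q=\e$, and \eqref{as:R} holds with $k=1-\lambda$ and $K=1+3\lambda\le2$. Since $\ln(K/k)\le5\lambda\le\Delta$, we also have \eqref{as:Delta}.

Let $\bar s\in(-\frac12,0)$ be the root of $s+\lambda\psi(s)$. We have $R(x,1+\bar s)=\bar s\,(1-\theta(x))$. Therefore \eqref{as:esd} holds, $\bar S=1+\bar s$, $\bar\rho^{1/\beta}=1-\e\bar s\in(1,2)$, and the ESD is monomorphic with $\bar x=0$. Finally $L=\bar\rho\,\Gamma'(\bar\rho)\le2/\beta$, so that
$$
\kappa(\beta)\le\frac4{\e^2}\le\frac4{(c_*\mu_0\lambda)^2}\le C_*\Big(1+\frac1{\Delta^2}\Big).
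$$

\step{3rd step. Reduction to three equations.}
For $n^0=\rho(0)\pi$, the solution of \eqref{eq:n} is
$$
n(t,x)=n^0(x)\exp\Big(\int_0^ts+\theta(x)w(t)\Big),\qquad w(t)=\lambda\int_0^t\psi(s),
$$
and thus $\dot\rho/\rho=s+\lambda p(w)\psi(s)$. Set $u=\beta^{-1}\ln\rho$. In the time $t/\beta$, and as long as $|s|,|u|<\frac12$, the triple $(s,u,w)$ solves exactly \eqref{suw}. Let $(0,u_0,0)$ be a point of the attracting orbit. The data $S^0=1$, $n^0=e^{\beta u_0}\pi$ then give a periodic solution of \eqref{eq:n}--\eqref{eq:S}.

For nearby data in $L^1\times\R$, the same reduction holds with $n^0/\rho(0)$ in place of $\pi$ in \eqref{pw}. Since $\theta$ is bounded, the new function $p$ is $C^1$-close to the old one on compact sets, and the initial point is close to $(0,u_0,0)$. The solution therefore converges to a periodic orbit close to that of Lemma~\ref{lm:cycle}. On it neither $s$ nor $u$ is constant, and Theorem~\ref{th:opt} follows. \qed

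\section{Perspectives and open questions}

Let $\kappa_*(\Delta)$ be the largest number such that $\kappa(\beta)<\kappa_*(\Delta)$ implies convergence for all data and coefficients satisfying \eqref{as:id}--\eqref{as:Delta}. We have shown that $\kappa_*(0)=\infty$ and
$$
\frac14+\frac1{36\Delta^2}\le\kappa_*(\Delta)\le C_*\Big(1+\frac1{\Delta^2}\Big),\qquad\Delta>0.
$$
We do not claim that the constants are optimal. In particular, we do not know whether $\kappa_*(\Delta)$ tends to $\frac14$ as $\Delta\to\infty$.

Mutations have not been considered here. Lemma~\ref{lm:pair} uses the equation on $n$ backward in time, and it does not extend directly when a diffusion in $x$ is added. It would be interesting to know whether \eqref{C1} still gives the compactness needed for the Hamilton--Jacobi limit studied in \cite{LPT}.

Finally, in \eqref{eq:S} the population acts on the nutrient only through its total mass. For trait-dependent uptake rates, Theorem~\ref{th:chem} shows that monotonicity and concavity are not enough for selection. A criterion of optimal order, similar to \eqref{C1}, remains to be found in that case.

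\end{document}
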